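\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\www}{\widetilde}
\newcommand{\paa}{\partial}
\newcommand{\nnn}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Frobenius like structures]
{Rigidity of Frobenius like structures and tight spherical designs}
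\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semisimple Frobenius like structure with nonzero rotation
coefficients and with connected spectrum of rank at least three
is shown to be determined, up to a dilation, by its Frobenius
algebra at one point. This holds for every matroid, and it
applies to families of arrangements with generic weights.

As a consequence, the semisimple solutions of Varchenko's higher
order WDVV equations with a rotation invariant potential of the first
kind are classified in terms of tight spherical designs.
The icosahedron, the root system $E_8$ and the Leech lattice
give Frobenius like structures which are not limits of those
of generic arrangements.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

\noindent
One tangent algebra of a Frobenius manifold says little about the
other tangent algebras. If no Euler field is required, germs of
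semisimple Frobenius manifolds depend on arbitrary functions of one
variable. These functions are initial data for the rotation
coefficients \cite{D}.

Frobenius like structures are analogues of higher order $k$.
The derivatives of order $2k+1$ of a potential take the place of the
third derivatives. Varchenko found them in families of arrangements
in $\C^k$ \cite{V1} and gave axioms for them \cite{V2}.
Hertling and Varchenko \cite{HV} gave a definition for any matroid and
proved that potentials exist. Explicit potentials are known for
families of arrangements \cite{PV}, and there is a variant for the
$\mathfrak{sl}_2$ Gaudin model \cite{MV}.

These papers construct structures and potentials. They leave open
how large the class of all Frobenius like structures is.
Does it have functional moduli, like the class of Frobenius manifolds?
Do the axioms in \cite{V2} have interesting solutions for $k\geq 2$
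which are unrelated to arrangements? Under the nondegeneracy conditions
below, the first answer is no. The second answer is yes.

It is convenient to replace the matroid by the space of polynomials
which it defines. Let $V$ be a finite dimensional complex vector
space. An element $P\in\Sym^kV$ is a homogeneous polynomial on $V^*$,
with gradient $P'(p)\in V$ at $p\in V^*$. It is also a differential
operator $\paa_P$ on $V$.

\begin{definition}\label{t1.1}
(a) Let $k\geq 1$, and let $\PP\subset\Sym^kV$ be a linear subspace.
A {\it Frobenius like structure of type $\PP$} is a tuple
$\FF=(M,K,\nnn,C,S,\zeta)$ of the following holomorphic data.
$M\subset V$ is open. $K\to M$ is a vector bundle of some rank $\mu$
with a flat connection $\nnn$. The Higgs field $C$ consists of
endomorphisms $C_v$ of $K$ which depend linearly on $v\in V$ and satisfy
\begin{equation}\label{1.1}
C_vC_w=C_wC_v,\qquad \nnn_vC_w=\nnn_wC_v .
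\end{equation}
$S$ is a flat symmetric nondegenerate pairing for which all $C_v$ are
self-adjoint. $\zeta$ is a section such that the sections
$P(C)\zeta$, $P\in\PP$, are flat and generate $K$. Finally, a {\it unit
field} exists, that is, a vector field $X$ with $C_X=\id$.

\medskip
(b) The {\it Frobenius algebra at} $x\in M$ is the tuple
$(K_x,C(x),S,\zeta(x))$. The point $x$ is {\it semisimple} if all $C_v(x)$
are diagonalizable. The common eigenvalues are then $\mu$ different
covectors $p_1,...,p_\mu\in V^*$, the {\it spectrum}.
A semisimple point is {\it admissible} if the following holds.
\begin{list}{}{}
\item[(i)] For each $\al$, the gradients $P'(p_\al)$, $P\in\PP$, span $V$.
\item[(ii)] The vector matroid of $p_1,...,p_\mu$ has rank $\geq 3$ and
is connected (any two elements lie in a circuit).
\end{list}
$\FF$ is {\it coupled} at a semisimple point $x$ if all rotation
coefficients $\ga_{\al\be}(x)$, $\al\neq\be$, are nonzero. They are
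defined in lemma \ref{t2.2}.

\medskip
(c) For $c\in\C^*$, the {\it dilation} of $\FF$ by $c$ with center $x$ is
obtained by pulling back $K,\nnn,S,\zeta$ and each endomorphism $C_v$
by the map $z\mapsto x+c(z-x)$. It has the same type and the same Frobenius
algebra at $x$ as $\FF$.
\end{definition}

A matroid of rank $k$ on $J=\{1,...,n\}$ gives the type with $V=\C^n$
where $\PP$ is spanned by the monomials $\prod_{i\in I}\paa_i$ for the
bases $I$. The structures of this type are the Frobenius like structures
of order $(n,k,2)$ in \cite{HV} which have a nondegenerate pairing, satisfy
the generation condition there, and have a unit field.
Families of arrangements have these three properties.

Each semisimple Frobenius algebra as in (b) extends in an
elementary way to structures whose rotation coefficients vanish.
We call them {\it decoupled}, see example \ref{t2.4}. The first main
result says that there is hardly any other freedom.

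\begin{theorem}\label{t1.2}
Let $\FF$ be a Frobenius like structure of some type $\PP$, and let
$x$ be an admissible point.

(a) Near $x$, the kernel $N\subset V$ of the map $v\mapsto C_v$ is constant,
and for some constant $\varphi\in\C$
\[
X(z)\equiv X(x)+\varphi\cdot(z-x)\mod N.
\]

(b) Suppose that $\FF$ is coupled at $x$. Let $\www\FF$ be a structure of
type $\PP$ whose Frobenius algebra at $x$ is isomorphic to that of $\FF$.
Then the germ of $\www\FF$ at $x$ is isomorphic to a dilation of $\FF$,
or it is decoupled.
\end{theorem}

So these coupled germs are determined by finitely many constants.
For a Frobenius manifold the spectrum is linearly independent, and (ii) fails.
For arrangements the hypotheses are usually satisfied.

\begin{theorem}\label{t1.3}
Consider a family of arrangements of $n$ hyperplanes in $\C^k$ as in
\cite[remark 4.2]{HV}. Suppose that its matroid is connected and that
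$\mu>n-k\geq 3$. Then for generic weights and generic $x$, the point $x$
is admissible and the structure is coupled at $x$.
\end{theorem}

Thus the algebra of functions on one critical set, with its residue
form and its marked generators, determines the whole family of algebras
and the combinatorial connection up to a dilation. It does so among all
Frobenius like structures of this type which are not decoupled.

Now let $V=\C^d$ and $\PP=\Sym^kV$. Consider a local function $L$ on
$V-\{0\}$ and a homogeneous polynomial $Q$ of degree $2k$ such that
$S(P,R):=\paa_P\paa_RQ$ is nondegenerate on $\Sym^kV$.
Define $C_v$ by $S(C_vP,R):=\paa_v\paa_P\paa_RL$.
The {\it WDVV equations of order $k$} are
\begin{equation}\label{1.2}
\sum_{i=1}^d z_i\paa_iL=2kL+Q,\qquad C_vC_w=C_wC_v\quad
\textup{for all }v,w\in V.
\end{equation}
$Q$ and $L$ are the potentials of the first and second kind.
The equations \eqref{1.2} express the first six axioms in \cite{V2},
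for $n=d+k$, on the quotient by the $k$ directions of invariance, and with
the normalization $a=1$. (The last two axioms are established there only
for arrangements with all weights equal to $1$. They are not imposed here.)
Generic arrangements give solutions $L=\sum c_f\,f^{2k}\log f$, where
$f$ runs through $\binom{n}{k+1}$ linear forms \cite{V1,V2}.

Let $(\,,\,)$ be the standard bilinear form on $\C^d$.
A {\it tight spherical $(2k+1)$-design} \cite{DGS} consists of
$\mu=\binom{d+k-1}{k}$ pairs $\pm v_\al$ of unit vectors in $\R^d$ such that
$\sum_\al(v_\al,z)^{2k}$ is a multiple of $(z,z)^k$.

\begin{theorem}\label{t1.4}
Let $k\geq 2$ and $d\geq 3$.

(a) For any tight spherical $(2k+1)$-design in $\R^d$, the functions
\begin{equation}\label{1.3}
L_0=\sum_{\al=1}^\mu(v_\al,z)^{2k}\log(v_\al,z),\qquad
L_1=\sum_{\al=1}^\mu(v_\al,z)^{2k}\log\frac{(z,z)}{(v_\al,z)}
\end{equation}
solve \eqref{1.2}. $L_0$ is decoupled. $L_1$ is coupled wherever
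$(z,z)\prod_\al(v_\al,z)\neq 0$. It is not a locally uniform limit of
potentials of generic arrangements, in any linear coordinates.

(b) Let $L$ be a germ of a solution of \eqref{1.2} at a semisimple point,
and suppose that $Q$ is a multiple of $(z,z)^k$. Then $L$ is one of the
functions \eqref{1.3}, up to the action of $O(d,\C)$, a constant factor
and a homogeneous polynomial of degree $2k$.
\end{theorem}

The known tight designs with $k\geq 2$ and $d\geq 3$ are the following
\cite{DGS}. In each case $L_1$ gives a Frobenius like structure of order
$(d+k,k,2)$ in the sense of \cite{HV}.
\[
\begin{array}{c|c|c|l}
k&d&\mu&\textup{design}\\ \hline
2&3&6&\textup{icosahedron}\\
2&7&28&\textup{minimal vectors of }E_7^*\\
2&23&276&\textup{276 equiangular lines}\\
3&8&120&\textup{roots of }E_8\\
3&23&2300&\textup{minimal vectors of the shorter Leech lattice}\\
5&24&98280&\textup{minimal vectors of the Leech lattice}
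\end{array}
\]
By \cite{BD}, a tight $(2k+1)$-design with $d\geq 3$ and $k\geq 4$ exists
only for $(k,d)=(5,24)$, and by \cite{BS} it is then unique.
So for $k\geq 4$ and $d\geq 3$, the Leech lattice gives the only coupled
solution of \eqref{1.2} with rotation invariant $Q$.

Rotation coefficients are a classical tool, see \cite{D}.
For $k=1$, solutions of the WDVV equations with a radial term
$(z,z)\log(z,z)$ were found in \cite{GLP,LP}. The relation between
tight designs and shortest representations of $(z,z)^k$ as a sum of
powers is treated in \cite{R} over $\R$, and such representations
over $\C$ are studied in \cite{F}.

Section \ref{s2} writes the axioms in an eigenframe and proves theorem
\ref{t1.2} (a). Section \ref{s3} solves a linear system at one point, with
the help of the matroid of the spectrum. Section \ref{s4} uses this to compare
Taylor series and proves theorem \ref{t1.2} (b). Theorems \ref{t1.3}
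and \ref{t1.4} are proved in sections \ref{s5} and \ref{s6}.
Remarks on the limits of the results are at the end.

\section{Rotation coefficients and the unit field}\label{s2}

\noindent
In this section $\FF$ has type $\PP$, and we work near a semisimple point $x$.

\begin{notations}\label{t2.1}
The vector $\zeta(x)$ is cyclic, so the common eigenspaces of the $C_v(x)$
are lines. They are orthogonal for $S$. Therefore there are an
orthonormal frame $e_1,...,e_\mu$ of $K$, $1$-forms $p_\al$ and nowhere
vanishing functions $\psi_\al$ with
\[
C_ve_\al=p_\al(v)e_\al,\qquad \zeta=\sum_\al\psi_\al e_\al .
\]
The generation condition says that at each point the map
$\PP\to\C^\mu$, $P\mapsto(P(p_\al))_\al$, is surjective.
A unit field satisfies $p_\al(X)=1$ for all $\al$. Write
\[
\nnn e_\al=\sum_\be\omega_{\al\be}e_\be,\qquad
H_\al:V\to V^*,\quad H_\al v:=\paa_vp_\al .
\]
As $S$ is flat, $\omega_{\al\be}=-\omega_{\be\al}$. The pairing of $V^*$ and
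$V$ is also written $\langle\,,\,\rangle$.
\end{notations}

\begin{lemma}\label{t2.2}
(a) The forms $p_\al$ are closed, so the maps $H_\al$ are symmetric.
For $\al\neq\be$ there are functions $\ga_{\al\be}=\ga_{\be\al}$, the
{\rm rotation coefficients}, with
$\omega_{\al\be}=\ga_{\al\be}\cdot(p_\be-p_\al)$.

(b) Any $P\in\PP$ satisfies
\begin{equation}\label{2.1}
d\bigl(\psi_\al P(p_\al)\bigr)
=\sum_{\be\neq\al}\ga_{\al\be}\,\psi_\be P(p_\be)\,(p_\be-p_\al).
\end{equation}
At a point where $P(p_\al)=0$, this reads
\begin{equation}\label{2.2}
\psi_\al\,H_\al P'(p_\al)
=\sum_{\be\neq\al}\ga_{\al\be}\,\psi_\be P(p_\be)\,(p_\be-p_\al).
\end{equation}

(c) At a point where condition (i) of definition \ref{t1.1} holds,
the gradients $P'(p_\al)$ of the $P\in\PP$ with $P(p_\al)=0$ fill
the hyperplane $\ker p_\al$.
\end{lemma}

{\bf Proof:}
(a) One has
\[
S\bigl((\nnn_vC_w)e_\al,e_\be\bigr)=\delta_{\al\be}\,\paa_vp_\al(w)
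+\omega_{\al\be}(v)\,(p_\al-p_\be)(w).
\]
By \eqref{1.1} this is symmetric in $v$ and $w$. For $\al=\be$ we get
$dp_\al=0$. For $\al\neq\be$ we get $\omega_{\al\be}\wedge(p_\be-p_\al)=0$,
and $p_\be-p_\al$ vanishes nowhere.

(b) The section $s=P(C)\zeta$ is flat, and $S(s,e_\al)=\psi_\al P(p_\al)$.
So \eqref{2.1} is the equation $dS(s,e_\al)=S(s,\nnn e_\al)$. As $H_\al$
is symmetric, $d(P(p_\al))=H_\al P'(p_\al)$.

(c) This follows from Euler's identity
$\langle p_\al,P'(p_\al)\rangle=kP(p_\al)$.
\hfill$\Box$

\bigskip
The next observation will be used several times.

\begin{lemma}\label{t2.3}
If eigenvectors of an endomorphism form a minimal linearly dependent
family, then they have the same eigenvalue.
\end{lemma}

{\bf Proof:}
The linear relation is unique up to a scalar, and its coefficients
are nonzero. Apply the endomorphism to it.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.2} (a):}
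Condition (i) holds near $x$. By \eqref{2.2} and lemma \ref{t2.2} (c),
$H_\al$ maps $\ker p_\al$ into the span of the differences
$p_\be-p_\al$. They vanish on $X$. By symmetry $H_\al X$ vanishes on
$\ker p_\al$. So for some functions $\varphi_\al$
\begin{equation}\label{2.3}
H_\al X=-\varphi_\al\,p_\al .
\end{equation}
Write $v\in V$ as $p_\al(v)X+(v-p_\al(v)X)$. The second summand is
$P'(p_\al)$ for some $P\in\PP$ with $P(p_\al)=0$, and $P$ can be chosen
holomorphic in the base point. Now \eqref{2.2} and \eqref{2.3} give
\begin{equation}\label{2.4}
\paa_vp_\al=\sum_\be h_{\al\be}(v)\,p_\be
\end{equation}
with holomorphic $1$-forms $h_{\al\be}$. For a constant vector $w$, the
functions $p_\al(w)$ thus solve a homogeneous linear system of differential
equations. If they all vanish at one point, they vanish
near $x$. Therefore $N=\bigcap_\al\ker p_\al$ is constant.

In particular the spectrum has constant rank. It stays connected near $x$,
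because the ranks of its subsets cannot decrease near $x$, and because a
matroid is disconnected exactly if the ranks of two nonempty complementary
subsets add up to its rank.

Differentiating $p_\al(X)=1$ and using \eqref{2.3}, we find
$p_\al(\paa_vX)=\varphi_\al\,p_\al(v)$. So the derivative of $X$ induces an
endomorphism of $V/N$ whose transpose has the eigenvectors $p_\al$.
By lemma \ref{t2.3} and connectedness, all $\varphi_\al$ are equal to one
function $\varphi$, and $\paa_vX\equiv\varphi v\bmod N$. Then
$(\paa_w\varphi)v\equiv(\paa_v\varphi)w\bmod N$.
As $\dim V/N\geq 2$, the function $\varphi$ is constant.
\hfill$\Box$

\begin{example}\label{t2.4}
Fix the Frobenius algebra at $x$ and any $\varphi\in\C$. Put
$\pi_\al(z):=\langle p_\al(x),z-x\rangle$. Declare the frame $e_\al$ to be
flat and orthonormal, and define
\[
p_\al(z):=\frac{p_\al(x)}{1+\varphi\pi_\al(z)},\qquad
\psi_\al(z):=\psi_\al(x)\,(1+\varphi\pi_\al(z))^k.
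\]
The forms $p_\al$ are closed, and the functions $\psi_\al P(p_\al)$ are constant.
So this is a structure of type $\PP$ near $x$, with the unit field
$X(x)+\varphi(z-x)$ and with $\ga_{\al\be}=0$. These are the
{\it decoupled} structures.
\end{example}

\section{A linear system at one point}\label{s3}

\noindent
Here we fix the Frobenius algebra at an admissible point $x$.
So $p_\al\in V^*$ and $\psi_\al\in\C^*$ are constants.

\begin{notations}\label{t3.1}
Let $A\subset V^*$ be the span of the differences $p_\be-p_\al$. It
annihilates $X(x)$. Therefore $p_\al\notin A$, and $\dim A\geq 2$ by (ii).
Choose $P_\be\in\PP$ with $P_\be(p_\al)=\delta_{\al\be}$.

Let $\Sigma$ be the vector space of all tuples $(H,\ga)$ of symmetric maps
$H_\al:V\to V^*$ and numbers $\ga_{\al\be}=\ga_{\be\al}$ which satisfy
\eqref{2.2} for all $\al$ and all $P\in\PP$ with $P(p_\al)=0$.
For such a tuple $H_\al(\ker p_\al)\subset A$.

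We suppose that $\Sigma$ contains an element $(H,\ga)$ with all
$\ga_{\al\be}\neq 0$, and we fix it. For $\al\neq\be$ put
\begin{equation}\label{3.1}
n_{\al\be}:=\frac{\psi_\al}{\ga_{\al\be}\psi_\be}P_\be'(p_\al)\in\ker p_\al .
\qquad\textup{Then}\qquad H_\al n_{\al\be}=p_\be-p_\al .
\end{equation}
In particular $H_\al(\ker p_\al)=A$.
\end{notations}

The aim of this section is the following description of $\Sigma$.
Its proof comes after lemma \ref{t3.3}.

\begin{theorem}\label{t3.2}
For any $(\www H,\www\ga)\in\Sigma$ there are numbers $c,t_1,...,t_\mu$ with
\[
\www\ga_{\al\be}=c\,\ga_{\al\be},\qquad
\www H_\al=c\,H_\al+t_\al\,p_\al\otimes p_\al .
\]
\end{theorem}

\begin{lemma}\label{t3.3}
Fix $\al$.

(a) If $(\www H,\www\ga)\in\Sigma$ and if $u\in\ker p_\al$ is annihilated
by $A$, then $\www H_\al u=0$.

(b) An element of $A$ which vanishes on all $n_{\al\be}$, $\be\neq\al$, is zero.
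\end{lemma}

{\bf Proof:}
(a) For $w\in\ker p_\al$ we have
$\langle\www H_\al u,w\rangle=\langle\www H_\al w,u\rangle=0$.
So $\www H_\al u$ is a multiple of $p_\al$. It lies in $A$, so it is zero.

(b) Write the element as $H_\al u$ with $u\in\ker p_\al$. By \eqref{3.1}
its value on $n_{\al\be}$ is $\langle p_\be-p_\al,u\rangle$. Now apply (a).
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.2}:}
Put $c_{\al\be}:=\www\ga_{\al\be}/\ga_{\al\be}=c_{\be\al}$.
If $u\in\ker p_\al$ and $H_\al u=0$, then $A$ annihilates $u$ by \eqref{3.1},
so $\www H_\al u=0$ by lemma \ref{t3.3} (a). Therefore an endomorphism
$E_\al$ of $A$ with $\www H_\al=E_\al H_\al$ on $\ker p_\al$ exists.
Evaluation on $n_{\al\be}$ gives
\[
E_\al(p_\be-p_\al)=c_{\al\be}\,(p_\be-p_\al).
\]
Let $\al,\be,\delta$ be different. We claim $c_{\be\al}=c_{\be\delta}$.
Choose a circuit $Z$ of the spectrum which contains $\al$ and $\delta$.
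Because of the unit field, the coefficients of any linear relation
between the $p_\varepsilon$ have sum zero.

\medskip
{\bf First case, $p_\be$ is not in the span of $Z$:}
The vectors $p_\varepsilon-p_\be$, $\varepsilon\in Z$, are minimally
dependent. Lemma \ref{t2.3} for $E_\be$ gives the claim.

\medskip
{\bf Second case, $p_\be$ is in the span of $Z$:}
The vectors $p_\varepsilon-p_\al$, $\varepsilon\in Z-\{\al\}$, are
minimally dependent. So $E_\al$ acts on their span by the scalar
$c_{\al\delta}$. This span contains $p_\be-p_\al$. Hence
$c_{\al\be}=c_{\al\delta}$. In the same way $c_{\delta\be}=c_{\delta\al}$.
The claim follows.

\medskip
By the claim, all $c_{\al\be}$ are equal to one number $c$. Then
$E_\al=c\cdot\id$. The symmetric map $\www H_\al-cH_\al$ vanishes on
$\ker p_\al$, so it is a multiple of $p_\al\otimes p_\al$.
\hfill$\Box$

\bigskip
We also need a statement about cubic forms.

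\begin{lemma}\label{t3.4}
(a) The spectrum has a circuit $Z$ with at least four elements.

(b) Let $Z$ be such a circuit and $\al\in Z$. Let $U$ be a cubic form on $V$
with
\[
\paa_{n_{\al\be}}U=\kappa_\be\,(p_\be-p_\al)^2\qquad\textup{for all }\be\neq\al
\]
and some $\kappa_\be\in\C$. Then $\kappa_\be=0$ for all $\be\in Z-\{\al\}$.
\end{lemma}

{\bf Proof:}
(a) The $p_\al$ are different points of an affine hyperplane. Choose three
of them, $p_\al,p_\be,p_\delta$, which are not collinear. If all circuits had
three elements, the lines from $p_\al$ to $p_\be$ and to $p_\delta$ would
each contain a third point. These two points, $p_\be$ and $p_\delta$
would form a circuit with four elements.

(b) Put $\xi_\be:=p_\be-p_\al$. There is a relation
$\sum_{\be\in Z-\{\al\}}\lambda_\be\xi_\be=0$ with all $\lambda_\be\neq 0$.
The vector $u:=\sum\lambda_\be n_{\al\be}$ satisfies $H_\al u=0$, so it is
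annihilated by $A$. Consider
\[
q:=\paa_uU=\sum_{\be\in Z-\{\al\}}\lambda_\be\kappa_\be\,\xi_\be^2\ \in\Sym^2A .
\]
For any $\delta\neq\al$ we have
$\paa_{n_{\al\delta}}q=\paa_u(\kappa_\delta\xi_\delta^2)=0$.
By lemma \ref{t3.3} (b), the $n_{\al\delta}$ span the dual space of $A$.
Thus $q=0$. The forms $\xi_\be$ in the sum are minimally dependent, and there
are at least three of them. So all but one are independent, and the square
of the last one contains mixed terms in the others. Therefore their
squares are linearly independent, and all $\kappa_\be$ in the sum vanish.
\hfill$\Box$

\section{Rigidity}\label{s4}

\noindent
Let $\FF$ be coupled at the admissible point $x$. Section \ref{s3} applies
with the element $(H(x),\ga(x))\in\Sigma$.
All structures in this section have type $\PP$ and the same
Frobenius algebra at $x$ as $\FF$. We choose their frames so that the values
$p_\al(x)$ and $\psi_\al(x)$ agree. By theorem \ref{t1.2} (a), each of them has a
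unit field $X(x)+\varphi y$, where $y:=z-x$. The vector $X(x)$ is the
same for all, and the constant $\varphi$ depends on the structure.

The symbol $O(m)$ denotes a function or a $1$-form whose coefficients vanish
to order at least $m$ at $y=0$. As before, $\pi_\al=\langle p_\al(x),y\rangle$.

Suppose that two of the structures have the same values $\ga_{\al\be}(x)$.
Mark the data of the second one by a tilde.
Theorem \ref{t3.2}, applied to the difference, and \eqref{2.3} give
\begin{equation}\label{4.1}
\www H_\al(x)-H_\al(x)=(\varphi-\www\varphi)\;p_\al(x)\otimes p_\al(x).
\end{equation}

\begin{lemma}\label{t4.1}
If $\www\FF$ has the same values $\ga_{\al\be}(x)$ as the coupled structure
$\FF$, then $\www\varphi=\varphi$.
\end{lemma}

{\bf Proof:}
Put $t:=\varphi-\www\varphi$. By \eqref{4.1}
\begin{equation}\label{4.2}
\www p_\al=(1+t\pi_\al)\,\bigl(p_\al+r_\al+O(3)\bigr),
\end{equation}
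where the coefficients of the $1$-form $r_\al$ are quadratic forms in $y$.
By \eqref{2.1}, for any $P\in\PP$
\begin{equation}\label{4.3}
\www\psi_\al P(\www p_\al)-\psi_\al P(p_\al)=O(2).
\end{equation}
With $P=P_\al$ this shows $\www\psi_\al(1+t\pi_\al)^k=\psi_\al+O(2)$.

Fix $\al\neq\be$, and put $\xi:=\pi_\be-\pi_\al$. Let $g_{\al\be}$ be the linear
part of $\www\ga_{\al\be}-\ga_{\al\be}$. We subtract the equations \eqref{2.1} for
the two structures, with $P=P_\be$, and take the linear parts.
As $P_\be$ vanishes at $p_\al(x)$, the quadratic part of \eqref{4.3} is
$\psi_\al(x)\langle r_\al,P_\be'(p_\al(x))\rangle$. On the right hand side only
the summand with index $\be$ contributes, because of \eqref{4.3} and because
$P_\be$ vanishes at the other points of the spectrum. After division by
$\ga_{\al\be}(x)\psi_\be(x)$ we get
\[
d\langle r_\al,n_{\al\be}\rangle=\frac{g_{\al\be}}{\ga_{\al\be}(x)}\,d\xi
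+t\,(\pi_\be\,d\pi_\be-\pi_\al\,d\pi_\al).
\]
So $g_{\al\be}\,d\xi$ is closed, and
$g_{\al\be}=2b_{\al\be}\ga_{\al\be}(x)\,\xi$ for a number $b_{\al\be}$.
The symmetry of the rotation coefficients implies $b_{\be\al}=-b_{\al\be}$.
Integration gives
\begin{equation}\label{4.4}
\langle r_\al,n_{\al\be}\rangle=\Bigl(b_{\al\be}+\frac t2\Bigr)\xi^2+t\,\pi_\al\xi .
\end{equation}
The form $\www p_\al-p_\al$ is closed. By \eqref{4.2} its quadratic part is
$r_\al+t\pi_\al H_\al(x)y$. Write it as $dW_\al$ with a cubic form $W_\al$, and put
\[
U_\al:=W_\al-t\,\pi_\al\,\langle H_\al(x)y,y\rangle .
\]
By \eqref{3.1}, $\paa_{n_{\al\be}}\pi_\al=0$ and
$\langle H_\al(x)y,n_{\al\be}\rangle=\xi$. Together with \eqref{4.4} this gives
\[
\paa_{n_{\al\be}}U_\al=\langle r_\al,n_{\al\be}\rangle+t\pi_\al\xi-2t\pi_\al\xi
=\Bigl(b_{\al\be}+\frac t2\Bigr)\xi^2
\]
for all $\al\neq\be$. Now let $\al$ and $\be$ lie in a circuit with at least
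four elements. Lemma \ref{t3.4}, applied to $U_\al$ and to $U_\be$, shows
$b_{\al\be}=-t/2=b_{\be\al}$. Therefore $t=0$.
\hfill$\Box$

\begin{lemma}\label{t4.2}
Any two of the structures, coupled or not, which have the same
values $\ga_{\al\be}(x)$ and the same constant $\varphi$, have isomorphic
germs at $x$.
\end{lemma}

{\bf Proof:}
Let $\Delta$ denote the difference of corresponding data of the two
structures. We show for all $m\geq 2$
\begin{equation}\label{4.5}
\Delta p_\al=O(m),\qquad \Delta\psi_\al=O(m),\qquad
\Delta\ga_{\al\be}=O(m-1).
\end{equation}
For $m=2$ this follows from \eqref{4.1} and from \eqref{2.1} with $P=P_\al$.

Suppose \eqref{4.5} for some $m\geq 2$. The part of degree $m$ of the closed
form $\Delta p_\al$ is $dU_\al$ for a homogeneous polynomial $U_\al$ of degree
$m+1$. Let $g_{\al\be}$ be the part of degree $m-1$ of $\Delta\ga_{\al\be}$.
If $P\in\PP$ vanishes at $p_\al(x)$, then
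\[
\Delta\bigl(\psi_\al P(p_\al)\bigr)
=\psi_\al(x)\,\langle dU_\al,P'(p_\al(x))\rangle+O(m+1).
\]
Therefore the part of degree $m-1$ of the difference of the equations \eqref{2.1}
says that the tuple $(\Hess U_\al(y),g_{\al\be}(y))$ lies in $\Sigma$ for every
$y\in V$. Let $(H,\ga)$ be the fixed element of $\Sigma$.
By theorem \ref{t3.2}
\[
g_{\al\be}(y)=c(y)\,\ga_{\al\be},\qquad
\Hess U_\al(y)=c(y)\,H_\al+t_\al(y)\,p_\al(x)\otimes p_\al(x).
\]
Here $c$ is a homogeneous polynomial of degree $m-1\geq 1$.
Evaluation on $n_{\al\be}$ gives
\[
d\bigl(\paa_{n_{\al\be}}U_\al\bigr)=c\cdot d(\pi_\be-\pi_\al).
\]
So $dc\wedge d(\pi_\be-\pi_\al)=0$ for all $\al\neq\be$. As $\dim A\geq 2$,
we get $c=0$. This shows $\Delta\ga_{\al\be}=O(m)$.

By Euler's identity, $dU_\al$ is now at each point a multiple of $p_\al(x)$.
The two structures have a common unit field $X$. So $\langle\Delta p_\al,X\rangle=0$,
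and $dU_\al$ vanishes on $X(x)$. Therefore $dU_\al=0$ and $\Delta p_\al=O(m+1)$.
Finally, \eqref{2.1} with $P=P_\al$ gives $\Delta\psi_\al=O(m+1)$.

Thus $p_\al$, $\psi_\al$ and $\ga_{\al\be}$ coincide near $x$.
Identifying the frames $e_\al$ gives the isomorphism.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.2} (b):}
By theorem \ref{t3.2}, $\www\ga_{\al\be}(x)=c\,\ga_{\al\be}(x)$ for some
$c\in\C$. If $c\neq 0$, the dilation of $\FF$ by $c$ is coupled and has at $x$
the same rotation coefficients as $\www\FF$. By the lemmata \ref{t4.1} and
\ref{t4.2}, its germ is isomorphic to that of $\www\FF$.
If $c=0$, lemma \ref{t4.2} applies to $\www\FF$ and the decoupled structure
with the constant $\www\varphi$.
\hfill$\Box$

\section{Families of arrangements}\label{s5}

\noindent
We recall the facts which are needed from \cite[remark 4.2]{HV} and \cite{PV}.
Fix an $n\times k$ matrix $(b_i^j)$ of rank $k$. Its rows define the matroid
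on $J$. Put
\[
f_i:=z_i+\sum_jb_i^jt_j,\qquad \Phi:=\sum_ia_i\log f_i .
\]
For weights $a$ outside finitely many hyperplanes and $z$ outside the
discriminant, the algebra $K_z$ of functions on the critical scheme of
$\Phi(z,\cdot)$ has a constant finite dimension $\mu$. Here $C_{\paa_i}$ is
multiplication by $a_i/f_i$, $\zeta$ is the unit element, and $S$ is the
residue pairing. With the combinatorial connection, this is a Frobenius like
structure whose type is given by the matroid. A unit field is
$(\sum_ia_i)^{-1}\sum_iz_i\paa_i$.

\begin{lemma}\label{t5.1}
Let $\PP$ be given by a connected matroid of positive rank, and let
$p\in(\C^n)^*$ have no zero coordinate. Then the gradients $P'(p)$,
$P\in\PP$, span $\C^n$.
\end{lemma}

{\bf Proof:}
Up to scalars and one invertible diagonal matrix, the gradients of the
monomials are the incidence vectors of the bases. Any two elements $i,j$ lie in a
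circuit, so two bases differ just by the exchange of $i$ and $j$.
A linear form which vanishes on all incidence vectors has therefore equal
coefficients, so it is zero.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.3}:}
Let $W$ be the quotient of $\C^n$ by the column space of $(b_i^j)$, let
$d=n-k$ be its dimension, and let $\ell_i\in W$ be the image of $\paa_i$.
The vectors $\ell_i$ realize the dual matroid, which is connected.
Let $\rho$ be its rank function.

The map $t\mapsto(a_i/f_i)_{i\in J}$ identifies the critical scheme at $z$ with the
fiber over the class $\bar z\in W$ of the map
\begin{equation}\label{5.1}
\{p\in W^*\,|\,\textup{all }\ell_i(p)\neq 0\}\to W,\qquad
p\mapsto\sum_i\frac{a_i}{\ell_i(p)}\,\ell_i .
\end{equation}
Over a nonempty Zariski open set $B$ of pairs $(a,\bar z)$, these fibers form
an unramified covering of degree $\mu$. There the structure is semisimple, and the
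$p_\al$ are the local inverses of \eqref{5.1}. So $\rk H_\al=d$.
Condition (i) holds by lemma \ref{t5.1}. The proof of \eqref{2.4} used only
this condition. Hence the spectrum spans $W^*$ and has rank $d\geq 3$.

Let $Y\to B$ be the unramified covering whose fibers are the ordered pairs
$(p,q)$ of different points of the spectrum. It is smooth of pure dimension
$n+d$. We claim that it is irreducible. It embeds into the variety of triples
$(p,q,a)$ with $p\neq q$, all $\ell_i(p)\ell_i(q)\neq 0$, and
\begin{equation}\label{5.2}
\sum_ia_i\Bigl(\frac1{\ell_i(p)}-\frac1{\ell_i(q)}\Bigr)\ell_i=0 .
\end{equation}
Stratify this variety by the set $G:=\{i\,|\,\ell_i(p-q)=0\}\neq J$.
For fixed $(p,q)$, \eqref{5.2} is a linear system of rank $\rho(J-G)$ for $a$.
So the stratum of $G$ has dimension at most
\[
2d-\rho(G)+n-\rho(J-G).
\]
For $G\neq\emptyset$ connectedness gives $\rho(G)+\rho(J-G)>d$, so this
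dimension is less than $n+d$. The stratum with $G=\emptyset$ is a vector bundle
over an irreducible base and has dimension $n+d$. This proves the claim.

By \eqref{2.2}, $\ga_{\al\be}$ vanishes exactly where $H_\al P'_\be(p_\al)$
vanishes, and $P_\be$ can be chosen locally holomorphic on $B$.
So the pairs $(p_\al,p_\be)$ with $\ga_{\al\be}=0$ form an analytic subset of $Y$.
If it were all of $Y$, then $H_\al$ would vanish on $\ker p_\al$, contrary to
$\rk H_\al\geq 3$. Therefore it is a proper analytic subset of the connected
manifold $Y$. Outside its image in $B$ the structure is coupled.

Shrink $B$ so that the matroid of the spectrum is locally constant.
As $Y$ is connected, either any two points of the spectrum lie in a common circuit,
or no two points do. In the second case the spectrum is linearly independent,
contrary to $\mu>d$. So condition (ii) holds.
\hfill$\Box$

\section{Higher WDVV equations and tight designs}\label{s6}

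\noindent
In this section $V=\C^d$, $k\geq 2$, $d\geq 3$ and $\mu=\dim\Sym^kV$.

Let $L$ solve \eqref{1.2}, and let $K$ be the trivial flat bundle with fiber
$\Sym^kV$. The first equation in \eqref{1.2} gives $C_z=\id$ at the point $z$.
For $R\in\Sym^{k-1}V$, the definition of $C$ gives $C_v(wR)=C_w(vR)$, so
$C_v(zR)=vR$. With $\zeta(z):=z^k$ we obtain $P(C)\zeta=P$ for all $P\in\Sym^kV$.
Therefore $L$ defines a Frobenius like structure of type $\Sym^kV$
with the unit field $X=z$. The structure determines $L$ up to a homogeneous
polynomial of degree $2k$. Its pull-back by a generic linear map
$\C^{d+k}\to V$ is a structure in the sense of \cite{HV} for the uniform
matroid of rank $k$.

At a semisimple point $x$ put $v_\al:=\psi_\al(x)^{1/k}p_\al(x)\in V^*$. Then
\begin{equation}\label{6.1}
S(P,R)=\sum_{\al=1}^\mu P(v_\al)R(v_\al),\qquad\textup{that is,}\qquad
(2k)!\,Q=\sum_{\al=1}^\mu v_\al^{2k}.
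\end{equation}
We call this the {\it decomposition of $Q$ at $x$}. It determines the Frobenius
algebra at $x$, because $p_\al(x)=v_\al/v_\al(x)$ and $\psi_\al(x)^2=v_\al(x)^{2k}$.

Conversely, let $Q$ be nondegenerate, and let any decomposition \eqref{6.1} with
$\mu$ terms be given. Then the evaluations at the $v_\al$ form a basis of the
dual space of $\Sym^kV$. The function
\begin{equation}\label{6.2}
\frac1{(2k)!}\sum_\al v_\al(z)^{2k}\log v_\al(z)
\end{equation}
gives $S(C_wP,R)=\sum_\al\frac{v_\al(w)}{v_\al(z)}P(v_\al)R(v_\al)$.
So it solves \eqref{1.2}. Its structure is the decoupled one with $\varphi=1$.

\begin{corollary}\label{t6.1}
Let $L$ be a solution of \eqref{1.2} which is coupled at $x$. Up to
homogeneous polynomials of degree $2k$, the only germs of solutions with the
same decomposition \eqref{6.1} at $x$ are $L$ and \eqref{6.2}.
\end{corollary}

{\bf Proof:}
Condition (i) holds as $p_\al\neq 0$. No nonzero form of degree $k$ vanishes on
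the spectrum. As $k\geq 2$, the spectrum does not lie in a union of two linear
hyperplanes. So it is connected of rank $d$, and theorem \ref{t1.2} applies.
All solutions of \eqref{1.2} have $\varphi=1$, and a dilation by $c$
multiplies $\varphi$ by $c$.
\hfill$\Box$

\bigskip
From now on $Q$ is a nonzero multiple of $(z,z)^k$, and $V^*$ is identified
with $V$. For $(z,z)\neq 0$ let
\[
s_z(w):=w-2\frac{(w,z)}{(z,z)}\,z
\]
be the reflection along $z$. The next lemma is a version of order $k$ of the
radial term in \cite{GLP,LP}.

\begin{lemma}\label{t6.2}
If $L$ solves \eqref{1.2}, then $L^*:=Q\log(z,z)-L$ solves \eqref{1.2} with
the same $Q$. If $L$ is semisimple at $z$ with the decomposition
$(v_\al)$, then $L^*$ is semisimple at $z$ with the decomposition $(s_zv_\al)$.
\end{lemma}

{\bf Proof:}
For a function $F$, let $T_F$ be the symmetric $(2k+1)$-linear form of its
derivatives of order $2k+1$ at $z$. Put $\Lambda:=\frac12Q\log(z,z)$.
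The functions $L$, $\Lambda$ and $L^*=2\Lambda-L$ satisfy the first equation in
\eqref{1.2}. Hence $T_L-T_\Lambda$ vanishes if one argument is $z$.
So it is invariant under $s_z$.

The orthogonal map $-s_z$ fixes $z$, so it preserves $T_\Lambda$.
As $2k+1$ is odd, $s_z^*T_\Lambda=-T_\Lambda$. Together
\[
s_z^*T_L=(T_L-T_\Lambda)-T_\Lambda=-T_{L^*}.
\]
The reflection $s_z$ acts on $\Sym^kV$ and preserves $S$. So the Higgs field of
$L^*$ at $z$ is $C^*_w=-s_z\,C_{s_zw}\,s_z$. These operators commute.
If $T_L=\sum_\al v_\al^{2k+1}/(v_\al,z)$, then
$T_{L^*}=\sum_\al(s_zv_\al)^{2k+1}/(s_zv_\al,z)$, because $(s_zv_\al,z)=-(v_\al,z)$.
This gives the last statement.
\hfill$\Box$

\bigskip
Up to a scalar there is only one $O(d)$-invariant linear form on $\Sym^{2k}V$.
So $S(P,R)$ is a nonzero multiple of the integral of $PR$ over the real unit
sphere. In particular $S$ is nondegenerate. Let $G(v,w)$ be its reproducing
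kernel,
\[
S(G(v,\cdot),P)=P(v)\qquad\textup{for }P\in\Sym^kV.
\]
It is $O(d,\C)$-invariant. For $(v,v)=(w,w)=1$ it has the form $g((v,w))$,
where $g\neq 0$ is a polynomial of degree $\leq k$ with the parity of $k$.
The following argument with this kernel is standard in the theory of designs,
compare \cite{DGS,R}.

\begin{lemma}\label{t6.3}
(a) The zeros of $g$ are real and simple.

(b) Any decomposition \eqref{6.1} satisfies $G(v_\al,v_\be)=\delta_{\al\be}$.

(c) Any decomposition \eqref{6.1} becomes a tight spherical $(2k+1)$-design after
multiplying the $v_\al$ by $2k$-th roots of unity and by a common scalar and
applying an element of $O(d,\C)$.
\end{lemma}

{\bf Proof:}
(a) Let $h$ be a polynomial of degree $\leq k-2$ with the parity of $k$, and
fix a real unit vector $v$. With $\tau=(v,w)$, the function $(1-\tau^2)h(\tau)$ of
$w$ on the sphere is the restriction of a form of degree $k$ which vanishes at $v$.
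So it is orthogonal to $G(v,\cdot)$. This means
\[
\int_{-1}^1g(\tau)h(\tau)(1-\tau^2)^{(d-1)/2}\,d\tau=0 .
\]
For $h$ of the other parity this holds trivially. Thus $g$ is a multiple of the
orthogonal polynomial of degree $k$ for a positive weight, and (a) follows.

(b) For an $S$-orthonormal basis $(R_j)$ of $\Sym^kV$, the square matrix
$(R_j(v_\al))$ is orthogonal by \eqref{6.1}. And $G(v,w)=\sum_jR_j(v)R_j(w)$.

(c) $G(v,v)$ is a multiple of $(v,v)^k$. By (b), all $(v_\al,v_\al)^k$ are equal and
nonzero. So we can arrange $(v_\al,v_\al)=1$. By (a) and (b), the Gram matrix
$\Gamma=((v_\al,v_\be))$ is real. Apply the Laplace operator $k-1$ times to
\eqref{6.1}. Taking the trace to find the constant, we get
\[
\sum_\al(v_\al,z)^2=\frac\mu d\,(z,z).
\]
Hence the $v_\al$ span $\C^d$, and $\Gamma^2=\frac\mu d\Gamma$. So the real
symmetric matrix $\Gamma$ is positive semidefinite of rank $d$. It is the Gram
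matrix of unit vectors which span $\R^d$. An element of $O(d,\C)$ maps the $v_\al$
to these vectors.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.4}:}
(a) Up to the factor $(2k)!$, the function $L_0$ is \eqref{6.2}, and $L_1=L_0^*$.
So both solve \eqref{1.2}. We drop this factor. By lemma \ref{t6.2}, $L_1$ has at $z$
the decomposition $w_\al:=s_zv_\al$. Its spectrum and an orthonormal eigenframe are
\[
p_\al=\frac{2z}{(z,z)}-\frac{v_\al}{(v_\al,z)},\qquad e_\al=G(w_\al,\cdot).
\]
As the $w_\al$ are unit vectors with the same scalar products as the $v_\al$,
\begin{align*}
\omega_{\al\be}=S(de_\al,e_\be)&=g'\bigl((v_\al,v_\be)\bigr)\,(dw_\al,w_\be)\\
&=g'\bigl((v_\al,v_\be)\bigr)\,\frac{2}{(z,z)}
\bigl((v_\be,z)(v_\al,dz)-(v_\al,z)(v_\be,dz)\bigr).
\end{align*}
Therefore
\[
\ga_{\al\be}=2\,g'\bigl((v_\al,v_\be)\bigr)\,\frac{(v_\al,z)(v_\be,z)}{(z,z)} .
\]
By lemma \ref{t6.3}, $(v_\al,v_\be)$ is a simple zero of $g$. So $L_1$ is coupled.

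The derivatives of order $2k+1$ of $L_1$ are rational. Some of them have a pole
along the quadric $(z,z)=0$, because $L_1$ has nontrivial monodromy around it.
This quadric is irreducible, as $d\geq 3$. For a generic arrangement, these
derivatives become polynomials of bounded degree after multiplication with a
product of $\binom{d+k}{k+1}$ nonzero linear forms. This property passes to locally
uniform limits: normalize the linear forms and take a convergent subsequence.
So $L_1$ is not such a limit.

\medskip
(b) By the identity theorem we may move the semisimple point $x$ slightly and
suppose $(x,x)\neq 0$. Let $(u_\al)$ be the decomposition of $Q$ at $x$
which $L$ defines. Then $(s_xu_\al)$ is a decomposition of $Q$, too.
By lemma \ref{t6.3} (c), both are tight designs, up to the operations there.
Apply lemma \ref{t6.2} to the function \eqref{6.2} for $(s_xu_\al)$.
The result is a solution of the form $L_1$. By part (a) it is coupled at $x$,
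and its decomposition at $x$ is $(u_\al)$. By corollary \ref{t6.1}, $L$ is this
solution or the function \eqref{6.2} for $(u_\al)$, up to a homogeneous
polynomial of degree $2k$.
\hfill$\Box$

\begin{remarks}\label{t6.4}
(i) For a coupled structure of type $\Sym^kV$ and rank $\dim\Sym^kV$, the unit
field need not be assumed. Lemma \ref{t2.2} does not use it. By that lemma the
span $A$ of the differences $p_\be-p_\al$ equals $H_\al(\ker p_\al)$, so
$\dim A\leq d-1$. The spectrum spans $V^*$. Therefore it lies in a unique affine
hyperplane, which does not contain $0$. This hyperplane defines $X$.
By theorem \ref{t1.2} (a), $X$ is constant or, after a translation, a multiple of
the Euler field. The second case is the unit element axiom of \cite{V2}.

\medskip
(ii) Both parts of condition (ii) in definition \ref{t1.1} are needed.
Frobenius manifolds show this for connectedness. For $d=2$ and any $k$,
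the commutativity in \eqref{1.2} follows from $C_z=\id$. So one can add
$z_1^{2k}h(z_2/z_1)$ with an arbitrary function $h$ to a solution.

\medskip
(iii) The results do not classify all Frobenius like structures.
By corollary \ref{t6.1}, the classification of the coupled solutions of \eqref{1.2}
is the question which decompositions \eqref{6.1} occur for them. Generic
arrangements give one family and tight designs give sporadic examples.
Whether there are others, apart from limits of arrangements, is not decided here.
Structures which are nowhere semisimple, or for which only some of the
rotation coefficients vanish, are not treated in general.
For $k=2$ and $k=3$, the list of the tight designs themselves is not known
to be complete.
\end{remarks}

\end{document}
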